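\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf A short construction of weak solutions of ideal MHD\\ with non-constant magnetic helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beekie, Buckmaster and Vicol proved that weak solutions of the ideal magneto-hydrodynamic (MHD) equations in $C_tH^\beta_x$ need not conserve magnetic helicity. We give a short, self-contained proof of their theorem, with $\beta=10^{-3}$. In Els\"asser variables the error is a single unconstrained matrix, whose entries can be cancelled by shear flows along the coordinate axes. One explicit formula supplies all the corrections to these flows. The proof needs no geometric lemma, no pressure, and no inverse divergence operator.
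\end{abstract}

\section{Introduction}

On the torus $\T^3=(\R/2\pi\mathbb Z)^3$, the velocity $u$, magnetic field $B$ and total pressure $p$ of an ideal incompressible plasma obey
\begin{subequations}\label{eq:mhd}
\begin{align}
&\partial_t u+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla p=0,\\
&\partial_t B+(u\cdot\nabla)B-(B\cdot\nabla)u=0,\\
&\dv u=\dv B=0.
\end{align}
\end{subequations}

\subsection{MHD conservation laws}
Smooth solutions with zero mean preserve the \emph{total energy}, the \emph{cross helicity} and the \emph{magnetic helicity}:
\[
\EE=\frac12\int_{\T^3}|u|^2+|B|^2\,dx,\qquad
\HH_{\omega,B}=\int_{\T^3}u\cdot B\,dx,\qquad
\HH_{B,B}=\int_{\T^3}\curl(-\Delta)^{-1}B\cdot B\,dx .
\]
All three are continuous quadratic forms on the space of mean-free pairs $(u,B)\in L^2(\T^3)$, so they are defined for the following class of solutions.

\subsection{Weak solutions and Onsager exponents for MHD}

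\begin{definition}[\bf Weak solution]\label{def:weak}
A pair $(u,B)\in C(\R;L^2(\T^3))$ of divergence free, mean-free fields is a weak solution of \eqref{eq:mhd} if, for every divergence free $\xi\in C_c^\infty(\T^3\times\R;\R^3)$,
\begin{align*}
\iint \partial_t\xi\cdot u+(u\cdot\nabla\xi)\cdot u-(B\cdot\nabla\xi)\cdot B\,dx\,dt&=0,\\
\iint \partial_t\xi\cdot B+(u\cdot\nabla\xi)\cdot B-(B\cdot\nabla\xi)\cdot u\,dx\,dt&=0.
\end{align*}
\end{definition}

Caflisch-Klapper-Steele~\cite{CKS} showed that $\EE$ and $\HH_{\omega,B}$ are conserved above the Onsager regularity $1/3$. For $\HH_{B,B}$, Kang-Lee~\cite{KL} showed that $u,B\in L^3_{x,t}$ is enough. Accordingly, the bounded solutions of Faraco-Lindberg-Sz\'ekelyhidi~\cite{FLS21} and the H\"older continuous solutions of Enciso-Pe\~nafiel-Tom\'as-Peralta-Salas~\cite{EPP} and Giardi-Sz\'ekelyhidi~\cite{GS} violate the first two conservation laws but respect the third.

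The first solutions with non-constant $\HH_{B,B}$ were found by Beekie-Buckmaster-Vicol~\cite{BBV}, in $C_tH^\beta_x$ for a small $\beta>0$. Li-Zeng-Zhang~\cite{LZZ} and Miao-Ye~\cite{MY} carried that scheme over to the viscous and resistive system, by adding further building blocks and correctors. By a different route, staircase laminates followed by a second convex integration, Faraco-Lindberg-Sz\'ekelyhidi~\cite{FLS24} obtained non-conservation in $L^\infty_tL^{3,\infty}_x$. Their result is sharp in integrability, but it asserts neither continuity in time nor Sobolev regularity.

\subsection{Taylor's conjecture}
Taylor~\cite{Taylor} predicted that the conservation of magnetic helicity survives the limit of vanishing resistivity. Faraco-Lindberg~\cite{FL20} proved this for weak limits of Leray-Hopf solutions as viscosity and resistivity tend to zero. Hence, as was observed in~\cite{BBV}, a weak solution with non-constant $\HH_{B,B}$ is not such a limit.

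\subsection{Results and new ideas}

\begin{theorem}[\bf Main result]\label{thm:main}
Let $\beta=10^{-3}$. There exist weak solutions $(u,B)\in C(\R;H^\beta(\T^3))$ of \eqref{eq:mhd} such that
\[
2|Q(0)|<Q(1)\qquad\text{for each}\quad Q\in\{\HH_{B,B},\,\EE,\,\HH_{\omega,B}\}.
\]
In particular, all three quantities are positive at $t=1$, and none is constant on $[0,1]$.
\end{theorem}

Restricting to $t\in[0,1]$ gives the full statement of \cite[Theorem 1.4]{BBV}. The parameters recorded there yield an exponent below $10^{-9}$. We have not tried to optimize $\beta$.

As in~\cite{BBV}, the proof is a Nash-type iteration~\cite{Nash,DLS13} with intermittent building blocks~\cite{BV}. We keep the central idea of~\cite{BBV}: shear flows concentrated near planes are small in $L^1$, and so are their products. Four changes remove most of the remaining work.
\begin{enumerate}
\item \emph{One stress, with no constraints.} In the Els\"asser variables~\cite{Elsasser} $z^\pm=u\pm B$, the nonlinearity is the product $z^+\otimes z^-$ of two independent fields. A term $R_{ij}\,e_i\otimes e_j$ of either sign is such a product, and in three dimensions some axis $e_k$ is orthogonal to both factors. This replaces the two geometric lemmas of~\cite{BBV}, the coupling between its two stresses, and the pressure.
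\item \emph{One formula for all corrections.} Lemma~\ref{lem:wave} localizes a plane wave in space-time. It accounts at once for incompressibility, the time derivative and the high-frequency part of the nonlinearity. Inverse divergence operators, Calder\'on-Zygmund theory and commutator estimates are not needed.
\item \emph{Only the square root of the stress is mollified.} The bounds on the amplitudes are then immediate, and the equation itself is never mollified.
\item \emph{Large starting fields.} We start from an Alfv\'en state of size $m\gg1$ whose stress has size $m$ rather than $m^2$. The iteration moves it by $O(m^{1/2})$ in $L^2$, and this one estimate controls all three conserved quantities.
\end{enumerate}

Several of these ingredients have precedents. Splitting an equation into a linear system and a pointwise constraint is Tartar's framework~\cite{Tartar}. It was developed for MHD, with the help of Els\"asser variables, in~\cite{FL18,FLS21}. The space-time matrix of Section~\ref{sec:outline} and the potential of Lemma~\ref{lem:wave} are non-symmetric versions of those of De Lellis-Sz\'ekelyhidi~\cite{DLS09} for the Euler equations. Cancelling an error one coordinate at a time, with its sign placed in one of two factors, is the device of Modena-Sz\'ekelyhidi~\cite{MS} for the transport equation. Estimate \eqref{eq:decorr} is an elementary case of the decorrelation inequalities in~\cite{BV,MS}. No result from these papers is used in the proof.

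\section{Outline of the paper}\label{sec:outline}

We write $x_0=t$ and let $e_0,\dots,e_3$ be the standard basis of $\R^4$. Latin indices run over $\{1,2,3\}$ and Greek indices over $\{0,1,2,3\}$. We use $(v\otimes w)_{ij}=v_iw_j$ and $(\dv M)_i=\sum_j\partial_jM_{ij}$. For functions on $\T^3\times\R$,
\[
\norm{f}_{L^p}=\sup_{t\in\R}\norm{f(\cdot,t)}_{L^p(\T^3)},\qquad
\norm{f}_{C^1}=\norm{f}_{L^\infty}+\norm{\nabla_{x,t}f}_{L^\infty},
\]
and $\norm{f}_{H^s}$ is likewise a supremum over time. The constants implicit in $\les$ are absolute.

We will solve the system
\begin{equation}\label{eq:elsasser}
\partial_tz^\pm+\dv(z^\pm\otimes z^\mp)=0,\qquad \dv z^\pm=0 .
\end{equation}
Adding and subtracting the two equations shows that a mean-free distributional solution $z^\pm\in C(\R;L^2)$ gives the weak solution $u=\frac12(z^++z^-)$, $B=\frac12(z^+-z^-)$ of \eqref{eq:mhd}, with $p=0$.

A \emph{relaxed solution} is a smooth $4\times4$ matrix field on $\T^3\times\R$ of the form
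\[
U=\begin{pmatrix}1&(z^-)^\top\\ z^+&M\end{pmatrix},
\]
such that $z^\pm$ have zero spatial mean, and every row and every column of $U$ is divergence free in $(x_0,\dots,x_3)$. The last condition reads
\begin{equation}\label{eq:relaxed}
\partial_tz^++\dv M=0,\qquad \partial_tz^-+\dv M^\top=0,\qquad \dv z^\pm=0 .
\end{equation}
The \emph{stress} of $U$ is the $3\times3$ matrix
\[
R=M-z^+\otimes z^- .
\]
When $R=0$, the system \eqref{eq:relaxed} is \eqref{eq:elsasser}.

\begin{proposition}[\bf Main iteration]\label{prop:main}
Let $K\ge2$ be an integer and let $U$ be a relaxed solution with $\norm{U}_{C^1}\le K$. Then there is a relaxed solution $\widetilde U$, with fields $\widetilde z^\pm$ and stress $\widetilde R$, such that
\begin{align}
\norm{\widetilde U-U}_{C^1}&\les K^{31},\label{eq:main:C1}\\
\norm{\widetilde z^\pm-z^\pm}_{L^2}&\les\norm{R}_{L^1}^{1/2}+K^{-1},\label{eq:main:L2}\\
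\norm{\widetilde R}_{L^1}&\les K^{-2}.\label{eq:main:R}
\end{align}
\end{proposition}

We prove the proposition in Sections~\ref{sec:moll}--\ref{sec:stress} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:final}. The proof has two parameters,
\[
r=K^{-8},\qquad \lambda=K^{13}.
\]
The first serves both as mollification length and as concentration parameter. The second is the frequency.

\section{Mollification}\label{sec:moll}

Factor each entry of the stress as $R_{ij}=f_{ij}\,g_{ij}$, where $f_{ij}=\sgn(R_{ij})|R_{ij}|^{1/2}$ and $g_{ij}=|R_{ij}|^{1/2}$. Let $\eta_r$ be a standard non-negative mollifier on $\R^4$ at scale $r$, and define the \emph{amplitudes}
\[
a_{ij}=f_{ij}*\eta_r,\qquad b_{ij}=g_{ij}*\eta_r .
\]
Since $\norm{R}_{C^1}\les K^2$, the functions $f_{ij}$ and $g_{ij}$ are $O(K)$, and they are $\frac12$-H\"older in space-time with constant $O(K)$. Mollification therefore changes them by $O(Kr^{1/2})$ uniformly, and
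\begin{align}
\norm{\nabla_{x,t}^na_{ij}}_{L^\infty}+\norm{\nabla_{x,t}^nb_{ij}}_{L^\infty}&\les Kr^{-n}\qquad(0\le n\le3),\label{eq:amp:Cn}\\
\norm{R_{ij}-a_{ij}b_{ij}}_{L^\infty}&\les K^2r^{1/2}=K^{-2}.\label{eq:amp:err}
\end{align}
Mollification does not increase the norm of $L^\infty_tL^2_x$, so
\begin{equation}\label{eq:amp:L2}
\norm{a_{ij}}_{L^2}^2+\norm{b_{ij}}_{L^2}^2\les\norm{R}_{L^1}.
\end{equation}

\section{Linear Algebra}\label{sec:linear}

The next lemma lets us add a modulated plane wave to a single entry of $U$, at the cost of a uniformly small error.

\begin{lemma}[\bf Localized plane waves]\label{lem:wave}
Let $k\in\{1,2,3\}$, and let $\mu,\nu\ne k$ with $(\mu,\nu)\neq(0,0)$. Let $F\in C^\infty(\T)$ have zero mean, and let $c\in C^\infty(\T^3\times\R)$ satisfy $\norm{\nabla^n_{x,t}c}_{L^\infty}\le Lr^{-n}$ for $0\le n\le3$. Then there is a field $W$ such that $U+W$ is a relaxed solution whenever $U$ is one, and
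\[
\norm{W-c\,F(\lambda x_k)\,e_\mu\otimes e_\nu}_{L^\infty}\les\frac{L}{\lambda r}\norm{F}_{L^1(\T)},\qquad
\norm{W}_{C^1}\les L\lambda\norm{F}_{C^1(\T)} .
\]
\end{lemma}

\begin{proof}
Let $G$ be the periodic, mean-free solution of $G''=F$. Then $|G|+|G'|\les\norm{F}_{L^1(\T)}$. Put $h=\lambda^{-2}c\,G(\lambda x_k)$ and
\begin{align*}
W&=(e_\mu\partial_k-e_k\partial_\mu)\otimes(e_\nu\partial_k-e_k\partial_\nu)\,h\\
&=\partial_k^2h\;e_\mu\otimes e_\nu-\partial_k\partial_\nu h\;e_\mu\otimes e_k-\partial_k\partial_\mu h\;e_k\otimes e_\nu+\partial_\mu\partial_\nu h\;e_k\otimes e_k .
\end{align*}
The rows and columns of $W$ are divergence free, because partial derivatives commute. Moreover $W_{00}=0$, and every entry other than $W_{kk}$ is an $x_k$-derivative, so it has zero spatial mean. Thus adding $W$ preserves the class of relaxed solutions.

Expand $W$ by the Leibniz rule. Since $\mu,\nu\neq k$, the only term in which no derivative falls on $c$ is $c\,F(\lambda x_k)\,e_\mu\otimes e_\nu$. Every other term has $n\in\{1,2\}$ derivatives on $c$ and is bounded by $L(\lambda r)^{-n}\norm{G^{(2-n)}}_{L^\infty}$. As $\lambda r\ge1$, the first estimate follows. In the same way, all second and third derivatives of $h$ are $O(L\lambda\norm{G}_{C^3})$, which gives the second estimate.
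\end{proof}

\section{Constructing the Perturbation: Intermittent Shear Flows}\label{sec:pert}

\subsection{The profiles}
Fix $\psi\in C_c^\infty((0,1))$ with $\int\psi=0$ and $\int\psi^2=2\pi$. For each of the nine pairs $(i,j)$, let $\psi_{ij}$ be the $2\pi$-periodic function given on $[0,2\pi)$ by
\[
\psi_{ij}(s)=r^{-1/2}\,\psi\Big(\frac sr-(3i+j-4)\Big).
\]
Since $9r<2\pi$, these functions are smooth and have disjoint supports. Furthermore,
\begin{equation}\label{eq:profiles}
\int_\T F=0,\qquad\norm{F}_{L^1(\T)}\les1,\qquad\norm{F}_{C^1(\T)}\les r^{-2}
\qquad\text{for }F\in\{\psi_{ij},\ \psi_{ij}^2-1\}.
\end{equation}
Choose an index $k=k(i,j)\in\{1,2,3\}\setminus\{i,j\}$ and set $\phi_{ij}(x)=\psi_{ij}(\lambda x_k)$. Then
\begin{equation}\label{eq:intermittent}
\norm{\phi_{ij}}_{L^1}\les r^{1/2},\qquad\norm{\phi_{ij}\phi_{i'j'}}_{L^1}\les r\quad\text{for }(i,j)\ne(i',j').
\end{equation}
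The first bound is a change of variables. In the second, the product vanishes if $k(i,j)=k(i',j')$. Otherwise the two factors depend on different coordinates, and Fubini's theorem applies.

\subsection{The perturbation}
For each pair $(i,j)$ we apply Lemma~\ref{lem:wave} three times, with $k=k(i,j)$ and
\[
(\mu,\nu,c,F)=(i,0,a_{ij},\psi_{ij}),\qquad(0,j,b_{ij},\psi_{ij}),\qquad(i,j,a_{ij}b_{ij},\psi_{ij}^2-1).
\]
By \eqref{eq:amp:Cn} we may take $L\les K^2$ in every case. Adding all the resulting fields to $U$ gives a relaxed solution $\widetilde U$ with blocks
\[
\widetilde z^\pm=z^\pm+w_p^\pm+w_c^\pm,\qquad\widetilde M=M+N_p+N_c .
\]
The \emph{principal parts} are
\[
w_p^+=\sum_{i,j}a_{ij}\phi_{ij}\,e_i,\qquad
w_p^-=\sum_{i,j}b_{ij}\phi_{ij}\,e_j,\qquad
N_p=\sum_{i,j}a_{ij}b_{ij}(\phi_{ij}^2-1)\,e_i\otimes e_j .
\]
By the lemma and \eqref{eq:profiles}, the \emph{correctors} obey
\begin{equation}\label{eq:correctors}
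\norm{w_c^\pm}_{L^\infty}+\norm{N_c}_{L^\infty}\les K^2(\lambda r)^{-1}=K^{-3}.
\end{equation}

\subsection{Verification of the estimates for the increment}
Lemma~\ref{lem:wave} and \eqref{eq:profiles} also give $\norm{\widetilde U-U}_{C^1}\les K^2\lambda r^{-2}=K^{31}$, which is \eqref{eq:main:C1}.

Next, let $\Psi_{ij}(s)=\int_0^s(\psi_{ij}^2-1)$. By \eqref{eq:profiles} this function is periodic and $O(1)$. Integrating by parts in $x_k$ and using \eqref{eq:amp:Cn} and \eqref{eq:amp:L2}, we find at every time
\begin{equation}\label{eq:decorr}
\int_{\T^3}a_{ij}^2\phi_{ij}^2\,dx=\int_{\T^3}a_{ij}^2\,dx-\frac1\lambda\int_{\T^3}\partial_k(a_{ij}^2)\,\Psi_{ij}(\lambda x_k)\,dx\les\norm{R}_{L^1}+K^{-3}.
\end{equation}
The same bound holds with $b_{ij}$ in place of $a_{ij}$. Together with \eqref{eq:correctors}, this proves \eqref{eq:main:L2}.

\section{The New Stress}\label{sec:stress}

\subsection{Decomposition of the stress}
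Expanding the product in $\widetilde R=\widetilde M-\widetilde z^+\otimes\widetilde z^-$ gives $\widetilde R=R_{osc}+R_{lin}+R_{corr}$, where
\begin{align*}
R_{osc}&=R+N_p-w_p^+\otimes w_p^-,\\
R_{lin}&=-z^+\otimes w_p^--w_p^+\otimes z^-,\\
R_{corr}&=N_c-w_c^+\otimes\widetilde z^--(z^++w_p^+)\otimes w_c^- .
\end{align*}

\subsection{Estimates for the stress}
\paragraph{Oscillation error.} The terms containing $\phi_{ij}^2$ cancel, leaving
\[
R_{osc}=\sum_{i,j}(R_{ij}-a_{ij}b_{ij})\,e_i\otimes e_j-\sum_{(i,j)\ne(i',j')}a_{ij}b_{i'j'}\,\phi_{ij}\phi_{i'j'}\,e_i\otimes e_{j'} .
\]
By \eqref{eq:amp:Cn}, \eqref{eq:amp:err} and \eqref{eq:intermittent}, we get $\norm{R_{osc}}_{L^1}\les K^{-2}+K^2r\les K^{-2}$.

\paragraph{Linear error.} We have $|z^\pm|\le K$, while $\norm{w_p^\pm}_{L^1}\les Kr^{1/2}$ by \eqref{eq:amp:Cn} and \eqref{eq:intermittent}. Hence $\norm{R_{lin}}_{L^1}\les K^2r^{1/2}=K^{-2}$.

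\paragraph{Corrector error.} The fields $z^++w_p^+$ and $\widetilde z^-$ are $O(K)$ in $L^1$. So \eqref{eq:correctors} gives $\norm{R_{corr}}_{L^1}\les K\cdot K^{-3}=K^{-2}$.

\medskip
These three bounds prove \eqref{eq:main:R}, and with it Proposition~\ref{prop:main}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

The field $V=(\sin x_3,\cos x_3,0)$ has zero mean and satisfies $|V|=1$, $\curl V=V$ and $\partial_3^2V=-V$. For $m\ge1$ and $\chi(t)=\sin(\pi t/2)$, define $U_0$ by
\[
z_0^+=2m\,\chi(t)\,V,\qquad z_0^-=0,\qquad M_0=2m\,\chi'(t)\,\partial_3V\otimes e_3 .
\]
Then $\dv M_0=-2m\chi'V$ and $\dv M_0^\top=0$, so $U_0$ is a relaxed solution. Its stress is $R_0=M_0$, and $\norm{R_0}_{L^1}\les m$.

Choose a large integer $K_0\ge\norm{U_0}_{C^1}$ and set $K_{q+1}=K_q^{32}$. If $\norm{U_q}_{C^1}\le K_q$, Proposition~\ref{prop:main} with $K=K_q$ produces a relaxed solution $U_{q+1}$. By \eqref{eq:main:C1}, it satisfies $\norm{U_{q+1}}_{C^1}\le K_{q+1}$, provided $K_0$ exceeds an absolute constant. The iteration therefore continues for all $q$, and $\norm{R_q}_{L^1}\les K_{q-1}^{-2}$ for $q\geq 1$.

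For $q\ge1$, estimates \eqref{eq:main:L2} and \eqref{eq:main:C1} now give
\[
\norm{z_{q+1}^\pm-z_q^\pm}_{L^2}\les K_{q-1}^{-1},\qquad
\norm{z_{q+1}^\pm-z_q^\pm}_{H^1}\les K_q^{31}=K_{q-1}^{992}.
\]
Interpolating with $\beta=10^{-3}$, we obtain
\[
\norm{z_{q+1}^\pm-z_q^\pm}_{H^\beta}\les K_{q-1}^{-(1-\beta)+992\beta}=K_{q-1}^{-7/1000},
\]
which is summable. So $z_q^\pm$ converges in $H^\beta$, uniformly in time, to a mean-free field $z^\pm\in C(\R;H^\beta)$. It follows that $M_q=z_q^+\otimes z_q^-+R_q$ converges to $z^+\otimes z^-$ in $L^\infty_tL^1_x$. Passing to the limit in \eqref{eq:relaxed} gives \eqref{eq:elsasser}. Thus $u=\frac12(z^++z^-)$ and $B=\frac12(z^+-z^-)$ form a weak solution of \eqref{eq:mhd} in $C(\R;H^\beta)$.

It remains to evaluate the conserved quantities. Summing the $L^2$ bounds on the increments, including \eqref{eq:main:L2} for $q=0$, we have
\[
\norm{u-m\chi V}_{L^2}+\norm{B-m\chi V}_{L^2}\les\norm{R_0}_{L^1}^{1/2}+\sum_{q\ge0}K_q^{-1}\les m^{1/2},
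\]
with a constant independent of $m$. Each $Q\in\{\HH_{B,B},\EE,\HH_{\omega,B}\}$ is a continuous quadratic form on $L^2$, and each takes the value $(2\pi)^3$ at $(u,B)=(V,V)$. For the magnetic helicity this holds because $\curl(-\Delta)^{-1}V=V$. Since $\chi(0)=0$ and $\chi(1)=1$, we conclude that
\[
Q(0)=O(m),\qquad Q(1)=(2\pi)^3m^2+O(m^{3/2}).
\]
For every sufficiently large $m$, this gives $2|Q(0)|<Q(1)$ for all three quantities. \qed

\end{document}
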